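\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\tuple}[1]{\left<{#1}\right>}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\post}{\mathrm{post}}
\newcommand{\pre}{\mathrm{pre}}

\begin{document}

\title{Optimal Bimachine Construction Based on Maximal Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Gerdjikov, Mihov and Schulz showed that a functional transducer with $n$ states and outputs in a monoid with most general equalizers (mge monoid) has an equivalent bimachine whose two automata have at most $2^n$ states each. Its output table has up to $4^n$ entries per letter. Here we determine the optimal bounds. The left automaton can always be reduced to $3^{n/3}+1$ states. This gives a table of size $O(24^{n/3})$, which is optimal for the class of mge monoids. For free monoids, groups and their Cartesian products the worst-case total number of states is exactly $2^n+1$, and a table of size $(1+o(1))6^{n/2}$ suffices. The order $6^{n/2}$ is optimal for free monoids, even over a fixed input alphabet. Finally, the mge hypothesis cannot be dropped: for arbitrary monoids, and already for submonoids of free groups, the worst-case table size is $n^{(1+o(1))n}$.
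\end{abstract}

\section{Introduction}

A bimachine computes a rational function by means of two deterministic automata, which read the input in opposite directions, and a table that assigns an output to a left state, a letter and a right state. Rational functions are usually specified by non-deterministic transducers, so it is natural to ask what the conversion into a bimachine costs. If $Q_L$ and $Q_R$ are the two sets of states, the cost can be measured by the \emph{number of states} $|Q_L|+|Q_R|$ or by the \emph{table size} $|Q_L|\cdot|Q_R|$.

Constructions that follow one successful path of an $n$-state transducer lead to a factorial number of states, see \cite{CIAA17}. Gerdjikov, Mihov and Schulz \cite{GMS} introduced mge monoids and the principle of equalizer accumulation. They proved that for outputs in such a monoid two ordinary power set automata suffice, which gives $2\cdot 2^n$ states and table size $4^n$. The best published lower bound that we know, $3^{(n-2)/6}\approx 1.2^n$ states, is due to Gerdjikov \cite{Note}. He asked whether $O(2^n)$ is tight or can be improved to, say, $O(2^{n/2})$.

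Here we answer this question and obtain tight bounds for both measures. The main observation is that only one of the two automata has to know the exact set of reachable states. For the other one it is enough to know a maximal clique, containing this set, in the graph of simultaneously reachable states. The following table lists the resulting worst-case bounds. Each entry is both an upper and a lower bound. A mge monoid is \emph{two-sided} if its opposite is a mge monoid as well, and the lower bounds in the first row already hold for free monoids.
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\hline
output monoids & number of states & table size\\
\hline
two-sided mge & $2^n+1$ \ $(n\ge2)$ & $\Theta(6^{n/2})$, \ $6^{1/2}\approx 2.45$\\
mge & $(1+o(1))2^n$ & $\Theta(24^{n/3})$, \ $24^{1/3}\approx 2.88$\\
arbitrary & $2^{\Theta(n\log n)}$ & $n^{(1+o(1))n}$\\
\hline
\end{tabular}
\end{center}

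Two of the ideas come from work on automata without output. Jir\'askov\'a and Pighizzini \cite{JP} used maximal cliques and the bound of Moon and Moser \cite{MM} to determinize self-verifying automata. Indzhev and Kiefer \cite{IK}, building on \cite{JJS}, counted cliques in the graph of simultaneously reachable states in order to choose between the forward and the backward determinization of an unambiguous automaton.

The paper is organized as follows. Section~\ref{SecPrelim} fixes the notation, and Section~\ref{SecSystems} gives the form of equalizer accumulation that we need. Section~\ref{SecConstruction} contains the construction and the upper bounds for mge monoids. The matching lower bounds are proved in Section~\ref{SecLower}. Section~\ref{SecArbitrary} treats arbitrary monoids, and Section~\ref{SecConclusion} concludes. Two lemmas on permutation groups are proved in the Appendix.

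\section{Formal Preliminaries}\label{SecPrelim}

We use the models of \cite{GMS}. The unit of a monoid $M$ is $e$, and the empty word is $\varepsilon$.

\begin{definition}
A \emph{transducer} ${\cal T}=\tuple{\Sigma^*\times M,Q,I,F,\Delta}$ has a finite set $Q$ of states, initial states $I\subseteq Q$, final states $F\subseteq Q$, and a finite set $\Delta$ of transitions $\tuple{p,\tuple{a,m},q}$ with input $a\in\Sigma\cup\{\varepsilon\}$ and output $m\in M$. Inputs and outputs are multiplied along paths. A path from $I$ to $F$ is \emph{successful}. The transducer is \emph{functional} if successful paths with equal inputs have equal outputs. It then defines a partial function $O_{\cal T}:\Sigma^*\to M$. It is \emph{real-time} if no transition has input $\varepsilon$.
\end{definition}
By $L_u$ we denote the set of states reached from $I$ with input $u$, and by $R_v$ the set of states from which $F$ is reached with input $v$.

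\begin{definition}
A \emph{bimachine} ${\cal B}$ consists of two deterministic automata over $\Sigma$, with state sets $Q_L,Q_R$, start states $s_L,s_R$ and transition functions $\delta_L,\delta_R$, and a partial function $\psi:Q_L\times\Sigma\times Q_R\to M$. With $l(u)=\delta_L^*(s_L,u)$ and $r(v)=\delta_R^*(s_R,v^{rev})$ we put
$$O_{\cal B}(a_1\dots a_k)=\prod_{i=1}^k\psi\bigl(l(a_1\dots a_{i-1}),a_i,r(a_{i+1}\dots a_k)\bigr),$$
which is defined iff all factors are. We call ${\cal B}$ \emph{equivalent} to ${\cal T}$ if the partial functions $O_{\cal B}$ and $O_{\cal T}$ coincide on $\Sigma^+$.
\end{definition}
The empty word is excluded since always $O_{\cal B}(\varepsilon)=e$. In \cite{GMS} it is assumed instead that $O_{\cal T}(\varepsilon)=e$, and all our examples satisfy this. The construction of Section~\ref{SecConstruction} yields total functions $\delta_L,\delta_R$, while the lower bounds allow partial ones.

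\begin{remark}
Let ${\cal T}$ be functional. For all $p,q\in Q$ and $a\in\Sigma$ such that some path leads from $p$ to $q$ with input $a$, choose one such path and turn it into a transition. These transitions form a real-time functional transducer with the same states and the same function on $\Sigma^+$. We may also delete all states that lie on no successful path. If no state remains, one-state automata suffice. In the proofs of upper bounds we therefore assume that ${\cal T}$ is real-time, trimmed and non-empty.
\end{remark}

A \emph{clique} of a graph $G$ is a non-empty set of pairwise adjacent vertices. We write $c(G)$ for the number of cliques and $\mu(G)$ for the number of inclusion-maximal cliques. Moon and Moser \cite{MM} proved that $\mu(G)\le 3^{n/3}$ if $G$ has $n$ vertices.

\section{Systems of equations in mge monoids}\label{SecSystems}

\begin{definition}[\cite{GMS}]
An \emph{equalizer} of $\tuple{m,m'}\in M^2$ is a pair $\tuple{y,y'}$ with $my=m'y'$. It is \emph{most general} (a \emph{mge}) if every equalizer has the form $\tuple{yc,y'c}$ with $c\in M$. A \emph{mge monoid} is a right cancellative monoid in which every pair that has an equalizer has a mge.
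\end{definition}
Mge monoids are also left cancellative, and they are closed under Cartesian products \cite[Section~3]{GMS}. Free monoids, groups and $(\mathbb{R}_{\ge0},+,0)$ are mge monoids isomorphic to their opposites. Hence these monoids and their Cartesian products are two-sided.

The next lemma is a version of the equalizer accumulation principle of \cite{GMS}. For $x\in M^S$ and $c\in M$ we write $xc$ for the tuple $(x_pc)_{p\in S}$, and we put $\bar e=(e)_{p\in S}$.

\begin{lemma}\label{LemSystem}
Let $M$ be a mge monoid and $S$ a finite non-empty set. Let $E\subseteq M^S$ be the solution set of a system of equations of the form $mx_p=m'x_q$ that contains at least one equation for any two distinct $p,q\in S$. Then:
\begin{enumerate}
\item for all $x\in M^S$ and $c\in M$ we have $xc\in E$ iff $x\in E$;
\item if $E\ne\emptyset$, then $E=\phi M$ for some $\phi\in M^S$;
\item if $E$ contains a constant tuple, then $E=\bar eM$.
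\end{enumerate}
\end{lemma}
\begin{proof}
1. This follows from right cancellation.

2. Let $S=\{1,\dots,k\}$ and select one equation $m_ix_i=m_i'x_{i+1}$ for each $i<k$. We show by induction that the solutions $\tuple{x_1,\dots,x_i}$ of the first $i-1$ selected equations form a set $\phi M$. For $i=1$ take $\phi=e$. In the induction step, $\tuple{\phi c,x_{i+1}}$ solves the next equation iff $\tuple{c,x_{i+1}}$ is an equalizer of $\tuple{m_i\phi_i,m_i'}$. As $E\neq\emptyset$, this pair has a mge $\tuple{y,y'}$, and the new solution set is $\tuple{\phi y,y'}M$. At the end we have $E\subseteq\phi M$. Some $\phi c$ lies in $E$, so Part~1 gives $\phi M\subseteq E$.

3. By Part~1, $\bar e\in E$, say $\bar e=\phi c$. By right cancellation $\phi$ is constant. Hence $E=\phi M\subseteq\bar eM\subseteq E$.\qed
\end{proof}

\section{Bimachine construction based on maximal cliques}\label{SecConstruction}

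Let ${\cal T}$ be a functional transducer with $n\ge1$ states and outputs in a mge monoid $M$. In this section we prove the following two theorems.

\begin{theorem}\label{ThMain}
There is a bimachine equivalent to ${\cal T}$ with $|Q_L|\le 3^{n/3}+1$ and $|Q_R|\le 2^n-1$.
\end{theorem}

\begin{theorem}\label{ThTwoSided}
If $M$ is two-sided, then there is an equivalent bimachine with $|Q_L|+|Q_R|\le 2^n+1$, and there is one with $|Q_L|\cdot|Q_R|\le 6^{n/2}+2^n$.
\end{theorem}

\subsection{High-level description}

At the cut between a prefix $u$ and a suffix $v$, the construction of \cite{GMS} balances the outputs of all paths through $L_u\cap R_v$. The imbalance between two states $p,q\in R_v$ is fixed as soon as \emph{some} word reaches both of them. This word need not be $u$, and it may depend on the pair. We can thus replace $L_u$ by any larger set $K$ whose states are pairwise reachable by a common word, and we choose $K$ maximal.

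The additional states in $K\cap R_v$ do no harm. Each of them continues to a final state on $v$, so the pairwise constraints have a common solution. Membership in the domain is checked at the first letter, where the right automaton has seen the rest of the input.

\subsection{Formal construction}

For $P\subseteq Q$ let $\post(P,a)$ and $\pre(P,a)$ be the sets of $a$-successors and $a$-predecessors of the states in $P$.

\smallskip
\noindent{\bf Step 1.} Let $G_L$ be the graph on $Q$ in which two distinct states are adjacent iff they lie in a common set $L_u$. Define $G_R$ in the same way from the sets $R_v$. Since all states are accessible, any two members of a clique $K$ of $G_L$, equal or not, lie in a common $L_u$. Hence $\post(K,a)$ is empty or a clique.

\smallskip
\noindent{\bf Step 2.} The set $Q_L$ consists of $s_L=I$ and the maximal cliques of $G_L$. Let $\delta_L(K,a)$ be any maximal clique containing $\post(K,a)$. The set $Q_R$ consists of the non-empty sets $R_v$, and $s_R=F$. Let $\delta_R(R,a)=\pre(R,a)$ if this set is non-empty, and $\delta_R(R,a)=F$ otherwise. Thus
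\begin{equation}\label{EqFirst}
|Q_L|\le\mu(G_L)+1,\qquad |Q_R|\le c(G_R).
\end{equation}

\noindent{\bf Step 3.} Let $S$ be a clique of $G_L$ that is contained in some $R_v$. Let $E(S)\subseteq M^S$ be the solution set of all equations $mx_p=m'x_q$ such that $p,q\in S$ are reached from $I$ by paths with the same input and with outputs $m$ and $m'$, respectively. Choose $\phi_S$ with $E(S)=\phi_SM$, taking $\phi_S=\bar e$ if $S\subseteq I$ or $S\subseteq F$.

\smallskip
\noindent{\bf Step 4.} For $K\in Q_L$, $a\in\Sigma$ and $R\in Q_R$ put
$$S=K\cap\pre(R,a),\qquad S'=\delta_L(K,a)\cap R.$$
If $S=\emptyset$, then $\psi(K,a,R)$ is undefined. Otherwise select for each $p\in S$ a transition $\tuple{p,\tuple{a,m_p},p'}$ with $p'\in R$. Then $p'\in S'$. Let $\psi(K,a,R)$ be an element $c$ such that
\begin{equation}\label{EqOutput}
\phi_S(p)\,c=m_p\,\phi_{S'}(p')\qquad\text{for all }p\in S.
\end{equation}

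\subsection{Correctness}

\begin{proposition}
The tuples $\phi_S$ in Step~3 and the elements $c$ in Step~4 exist.
\end{proposition}
\begin{proof}
Functionality of ${\cal T}$ gives the following property.
\begin{itemize}
\item[$(*)$] If for each $p\in S$ the element $x_p$ is the output of a path from $p$ to $F$, and all these paths have the same input, then $x\in E(S)$.
\end{itemize}
In particular $E(S)\neq\emptyset$. Since $S$ is a clique, Lemma~\ref{LemSystem} applies. If $S\subseteq I$, the empty paths yield the equations $x_p=x_q$, so all solutions are constant. If $S\subseteq F$, then $\bar e\in E(S)$ by $(*)$. This justifies Step~3.

In Step~4 let $R=R_v$. For $q\in S'$ let $x_q$ be the output of a path from $q$ to $F$ with input $v$. By $(*)$ we have $x=\phi_{S'}d$ for some $d\in M$. Applying $(*)$ to the input $av$ we get $(m_p\phi_{S'}(p')d)_{p\in S}\in E(S)$. By Lemma~\ref{LemSystem}, Part~1, the tuple $(m_p\phi_{S'}(p'))_{p\in S}$ lies in $E(S)=\phi_SM$. This is (\ref{EqOutput}).\qed
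\end{proof}

\begin{proof}[of Theorem~\ref{ThMain}]
The size bounds follow from (\ref{EqFirst}) and the Moon--Moser bound. To prove equivalence let $w=a_1\dots a_k$ with $k\ge1$, and put $R_i=R_{a_{i+1}\dots a_k}$ for $0\le i\le k$.

If some $R_i$ is empty, then $O_{\cal T}(w)$ is undefined. For the largest such $i$ the right state used at the letter $a_{i+1}$ is $R_{i+1}$, so the factor for this letter is undefined as well. Now assume that all $R_i$ are non-empty, so that $r(a_{i+1}\dots a_k)=R_i$. Put $S_i=l(a_1\dots a_i)\cap R_i$. If $S_0=I\cap R_0$ is empty, then both $O_{\cal T}(w)$ and the first factor of $O_{\cal B}(w)$ are undefined.

Otherwise start in some $p_0\in S_0$ and follow the transitions selected in Step~4. We obtain a successful path with states $p_i\in S_i$ and outputs $m_i$. All factors $c_i$ of $O_{\cal B}(w)$ are defined, and (\ref{EqOutput}) gives
$$\phi_{S_0}(p_0)\,c_1\cdots c_k=m_1\cdots m_k\,\phi_{S_k}(p_k).$$
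As $S_0\subseteq I$ and $S_k\subseteq F$, the two outer factors equal $e$. Thus $O_{\cal B}(w)=O_{\cal T}(w)$.\qed
\end{proof}

\subsection{Two-sided mge monoids}

For a two-sided monoid we may choose which automaton uses maximal cliques. The next lemma shows that one of the two choices is good. Its second part uses the branching from Wood's proof \cite{Wood} of the Moon--Moser bound.

\begin{lemma}\label{LemGraph}
Every graph $G$ with $n\geq 1$ vertices satisfies
\begin{enumerate}
\item $\mu(G)+c(G)\le 2^n$,
\item $\mu(G)\,(c(G)+1)\le 6^{n/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. For complete graphs equality holds. Otherwise $n\ge2$, and a missing edge gives $c(G)\le 3\cdot2^{n-2}-1$. Moreover $\mu(G)\le\lfloor3^{n/3}\rfloor\le2^{n-2}+1$.

2. We pass to the complement $H$ of $G$. Let $i(H)$ be the number of independent sets, including $\emptyset$, and let $m(H)$ be the number of maximal ones. We prove $m(H)i(H)\le6^{n/2}$ by induction, starting with $n=0$. Both numbers are multiplicative over components, so let $H$ be connected. Let $v$ be a vertex of minimum degree $d$, and let $N[\cdot]$ denote closed neighbourhoods. Every maximal independent set meets $N[v]$. For any $u$, an independent set meets $N[u]$ in $\{u\}$ or in a set of neighbours of $u$. Hence
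$$m(H)\le\sum_{u\in N[v]}m(H-N[u]),\qquad i(H)\le(2^{\deg u}+1)\,i(H-N[u]).$$
By the induction hypothesis it suffices to show
$$\sum_{u\in N[v]}g(\deg u)\le1,\qquad\text{where } g(j)=\frac{2^j+1}{6^{(j+1)/2}}.$$
As $g$ decreases, the sum is at most $(d+1)g(d)$. This equals $2/\sqrt6$ for $d=0$, equals $1$ for $d=1$ and $d=3$, and decreases for $d\ge3$. If $d=2$ and $H$ is not a cycle, we can choose $v$ with a neighbour of degree at least $3$. The sum is then at most $2g(2)+g(3)<1$.

For cycles we argue directly. From $i(C_3)=4$, $i(C_4)=7$ and $i(C_n)=i(C_{n-1})+i(C_{n-2})$ we get $i(C_n)\le(5/3)^n$. Also $m(C_n)\le3^{n/3}$, and $\frac53\cdot3^{1/3}<\sqrt6$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{ThTwoSided}]
Apply the construction to the reversed transducer, with outputs in the opposite monoid, and exchange the two automata. This gives a second bimachine equivalent to ${\cal T}$, with
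\begin{equation}\label{EqSecond}
|Q_L|\le c(G_L),\qquad|Q_R|\le\mu(G_R)+1.
\end{equation}
By (\ref{EqFirst}), (\ref{EqSecond}) and Lemma~\ref{LemGraph}, the two bimachines together have at most $2(2^n+1)$ states. The lemma also gives $(\mu(G)+1)c(G)\le6^{n/2}+2^n$, so the product of their table sizes is at most $(6^{n/2}+2^n)^2$. For each measure take the smaller bimachine.\qed
\end{proof}

\section{Lower bounds for mge monoids}\label{SecLower}

We now show that no construction does better. The first theorem applies in particular to the free monoid $\{1\}^*$.

\begin{theorem}\label{ThLower}
Let $M$ be a mge monoid with an element of infinite order, and let $k\ge2$. In each of the following cases there is a functional transducer with $n$ states, outputs in $M$ and an input alphabet independent of $k$, such that every equivalent bimachine has the stated property.
\begin{enumerate}
\item For $n=k$: \ $|Q_L|+|Q_R|\ge2^n+1$.
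\item For $n=4k$: \ $|Q_L|\cdot|Q_R|\ge6^{n/2}-(n+1)2^{n/2}$.
\item For $n=9k$: \ both $|Q_L|$ and $|Q_R|$ are at least $3^{n/3}+1$.
\end{enumerate}
Part~1 holds for every monoid $M$.
\end{theorem}

The second theorem says that for general mge monoids both bounds of Theorem~\ref{ThMain} are needed at the same time.

\begin{theorem}\label{ThOneSided}
For $n=3k+2$ there are a mge monoid and a functional transducer with $n$ states and outputs in this monoid such that every equivalent bimachine has $|Q_L|=\Omega(3^{n/3})$ and $|Q_R|=\Omega(2^n)$.
\end{theorem}

Adding isolated states extends these bounds to all large $n$ at the cost of a constant factor. Both proofs use an observation which, for words, goes back to Reutenauer and Sch\"utzenberger \cite{RS}.

\begin{lemma}\label{LemSeparate}
Let ${\cal B}$ have outputs in a left cancellative monoid, and let $l(u)=l(u')$. Let $V\subseteq\Sigma^+$ be such that $O_{\cal B}$ is defined on $uV\cup u'V$ and constant on $u'V$. Then $O_{\cal B}$ takes finitely many values on $uV$.
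\end{lemma}
\begin{proof}
For $v\in V$ we have $O_{\cal B}(uv)=g\,h$ and $O_{\cal B}(u'v)=g'h$, where $h$ is the output on $v$, and $g,g'$ depend only on $r(v)$. By left cancellation $g'$ determines $h$.\qed
\end{proof}

\subsection{A class of transducers over a fixed alphabet}

\begin{example}
Let $t\in\{1,2,3\}$, $k\ge2$ and $Q=\{1,\dots,k\}\times\{1,\dots,t\}^2$, so $n=kt^2$. We view $Q$ as $k$ \emph{blocks}, each a $t\times t$ grid with its own rows and columns. A \emph{left set} contains at most one state of each row, and a \emph{right set} contains at most one state of each column. A relation on $Q$ is \emph{admissible} if images of left sets are left sets and preimages of right sets are right sets.

The transducer ${\cal T}_{t,k}$ has $I=F=\{q_0\}$ for a state $q_0$ in the first block. It has three kinds of letters.
\begin{itemize}
\item One letter shifts the blocks cyclically.
\item There is a \emph{local} letter for each admissible relation that consists of a relation on the first two blocks and the identity on the other blocks. Its transitions are the pairs in this relation.
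\item For distinct states $p,q$ in a common row or column of the first block there is a letter $\tau_{p,q}$. Its only transitions are a loop at $p$ with output $z$ and a loop at $q$ with output $e$. Here $z\in M$ is a fixed element of infinite order.
\end{itemize}
All other outputs are $e$. The alphabet does not depend on $k$. For $t=1$ it has $17$ letters, none of the third kind.
\end{example}

A \emph{free pair} is a set of two states that is both a left and a right set.

\begin{lemma}\label{LemWords}
The transducer ${\cal T}_{t,k}$ has the following properties.
\begin{enumerate}
\item Every $L_u$ is a left set, every $R_v$ is a right set, and ${\cal T}_{t,k}$ is functional.
\item Every left set equals $L_u$ for some $u\in\Sigma^+$, and every right set equals $R_v$ for some $v\in\Sigma^+$.
\item If $\{x,x'\}$ and $\{y,y'\}$ are free pairs, then some non-empty word induces exactly the relation $\{\tuple{x,y},\tuple{x',y'}\}$ on $Q$.
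\end{enumerate}
\end{lemma}
\begin{proof}
1. All letters induce admissible relations, which gives the first two claims. Consequently no set $L_u\cap R_v$ contains both states of a letter $\tau_{p,q}$. At each occurrence of such a letter in a word, all successful paths therefore use the same transition.

2. The shift and the local letter that swaps the first two blocks generate all permutations of the blocks. Hence local letters can be applied to any two blocks. Let $A$ be a left set and $A_b$ its part in block $b$. For $b=2,\dots,k$ apply the relation $\{q_0\}\times(\{q_0\}\cup A_b)$ to blocks $1$ and $b$. Then apply $\{q_0\}\times A_1$ to block $1$. This leads from $\{q_0\}$ to $A$. The case of right sets is symmetric.

3. Use partial identities to remove all states except $x,x'$. Then move $x,x'$ into the first two blocks, apply one local letter, and permute the blocks again.\qed
\end{proof}

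\begin{proposition}\label{PropLower}
In every bimachine equivalent to ${\cal T}_{t,k}$:
\begin{enumerate}
\item both automata have at least $t^{n/t}+1$ states;
\item one of the automata has at least as many states as there are left sets with $t$ or more elements.
\end{enumerate}
\end{proposition}
\begin{proof}
For $l\in Q_L$ and $r\in Q_R$ put
$$X(l)=\bigcup_{l(u)=l}L_u,\qquad Y(r)=\bigcup_{r(v)=r}R_v.$$
If $L_u\ne\emptyset$, then $u$ is a proper prefix of a word in the domain, so $l(u)$ is defined. The same holds for $r(v)$ if $R_v\neq\emptyset$.

We claim that $X(l)$ is a left set. For $t=1$ this is trivial. Otherwise suppose that $l(u)=l(u')$ and that $p\in L_u$ and $q\in L_{u'}$ are distinct states of one row. After appending a permutation of the blocks to $u$ and $u'$ we may assume that they lie in the first block. Choose $v$ with $R_v=\{p,q\}$. As $q\notin L_u$ and $p\notin L_{u'}$, the words $u\tau_{p,q}^jv$ have pairwise distinct outputs, whereas all words $u'\tau_{p,q}^jv$ have the same output. This contradicts Lemma~\ref{LemSeparate}. Symmetrically, $Y(r)$ is a right set.

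1. By the claim and Lemma~\ref{LemWords}, each of the $t^{n/t}$ maximal left sets has the form $X(l)$. Further $X(s_L)=\{q_0\}$, which is not maximal. Indeed, suppose that $l(u)=s_L$ and $q_0\neq p\in L_u$, and choose $v\in\Sigma^+$ with $R_v=\{p\}$. The bimachine is defined on $uv$ and hence on $v$, but the transducer is not defined on $v$. The right automaton is treated symmetrically.

2. By symmetry, there are equally many left and right sets of each size. If the statement fails, there are thus a left set $A$ not of the form $X(l)$ and a right set $B$ not of the form $Y(r)$, with $|A|,|B|\ge t$. Choose $u,v$ with $L_u=A$ and $R_v=B$. Then there are words $u',v'$ and states $p,q$ with
$$l(u')=l(u),\quad p\in L_{u'}\setminus A,\qquad r(v')=r(v),\quad q\in R_{v'}\setminus B.$$
By the claim no state of $A$ lies in the row of $p$, and at most $t-1$ lie in its column. So $\{x,p\}$ is a free pair for some $x\in A$. Likewise $\{q,y\}$ is a free pair for some $y\in B$. Let $w$ induce the relation $\{\tuple{x,q},\tuple{p,y}\}$.

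The words $uwv'$ and $u'wv$ belong to the domain, and $uwv$ does not. But on the input $uwv$ the factors for the letters of $uw$ are those used on $uwv'$, and the factors for the letters of $v$ are those used on $u'wv$. Hence $O_{\cal B}(uwv)$ is defined, a contradiction.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{ThLower}]
For $t=1$ the two bounds of Proposition~\ref{PropLower} are $2$ and $2^n-1$, and no property of $M$ has been used. For $t=2$ they are $2^{n/2}+1$ and $3^{n/2}-n-1$. For $t=3$ the first bound is $3^{n/3}+1$.\qed
\end{proof}

\begin{remark}
A non-deterministic automaton with $|Q_L|+|Q_R|+O(1)$ states recognizes the complement of the domain of a bimachine, by guessing an undefined factor. Up to an additive constant, Part~1 of Theorem~\ref{ThLower} can therefore also be deduced from the lower bound $2^n$ for complementing non-deterministic automata \cite{Birget}.
\end{remark}

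\subsection{A class of transducers with outputs in one-sided mge monoids}

Let $P$ be the union of $k$ disjoint \emph{triples}. Let $\Pi$ be the group of all permutations of $P$ that map triples to triples, and let $\iota$ be its identity. We also regard $\Pi$ as an alphabet, so that words $w\in\Pi^*$ act on $P$ from the right. In this subsection $A$ ranges over the non-empty sets that meet each triple at most once, and $B,S,S'$ range over all non-empty subsets of $P$.

Take a new symbol $\hat A$ for each $A$. An \emph{arrow} is an expression
$$(S,w,S')\ \text{ with }Sw\subseteq S',\qquad\text{or}\qquad(\hat A,w,S')\ \text{ with }Aw\cap S'\ne\emptyset,$$
where $w\in\Pi^*$. Arrows $(Z,w,S)$ and $(S,w',S')$ are \emph{composable}. Their composition is the arrow $(Z,ww',S')$, which we call an \emph{extension} of $(Z,w,S)$. The arrows $(S,\varepsilon,S)$ are \emph{trivial}. A composition of non-trivial arrows is non-trivial and differs from both factors.

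Let $M_k$ consist of the finite sequences of non-trivial arrows in which no two neighbours are composable. To multiply two sequences, concatenate them and compose the two arrows at the junction if possible. Trivial arrows denote the empty sequence $e$. This is the universal monoid of a category; see \cite{Wehrung} for a general study of divisibility in such monoids.

\begin{lemma}
$M_k$ is a mge monoid.
\end{lemma}
\begin{proof}
Let $\alpha$ be a non-trivial arrow. If the sequence $m\alpha$ ends with $\alpha$, then $m$ is obtained by deleting this entry. Otherwise it ends with a composition $\beta\alpha$, which together with $\alpha$ determines $\beta$, and hence $m$. This proves right cancellation. Left cancellation is symmetric. It remains to show that a non-empty set $mM_k\cap m'M_k$ has the form $cM_k$, since $c=my=m'y'$ then yields a mge $\tuple{y,y'}$.

The right multiples of $\alpha_1\dots\alpha_i$ are the sequences that begin with $\alpha_1\dots\alpha_{i-1}$, followed by an extension of $\alpha_i$. Suppose that $m,m'$ have a common right multiple and that neither is a right multiple of the other. Then they differ only in their last arrows, and up to order these have the form $(Z,w,S)$ and $(Z,ww',S')$. The common extensions of these two arrows are exactly the extensions of $(Z,ww',Sw'\cup S')$.\qed
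\end{proof}

\begin{example}\label{ExOneSided}
Take the states $P\cup\{s,f\}$ with $I=\{s\}$ and $F=\{s,f\}$. There are letters $a_A$, $b_B$ and $\pi\in\Pi$, with transitions
\begin{align*}
&\tuple{s,\tuple{a_A,(\hat A,\varepsilon,\{p\})},p}&&\text{for }p\in A,\\
&\tuple{p,\tuple{\pi,(\{p\},\pi,\{p\pi\})},p\pi}&&\text{for }p\in P,\\
&\tuple{p,\tuple{b_B,(\{p\},\varepsilon,B)},f}&&\text{for }p\in B.
\end{align*}
For distinct $p,q$ in one triple there is also a letter $\tau_{p,q}$. Its only transitions are a loop at $p$ with output $(\{p\},\iota,\{p\})$ and a loop at $q$ with output $e$.

Every successful path for $a_Awb_B$ with $w\in\Pi^*$ has output $(\hat A,w,B)$. A word containing a letter $\tau_{p,q}$ has at most one successful path, because each $L_u$ meets each triple at most once. Thus the transducer is functional.
\end{example}

\begin{proof}[of Theorem~\ref{ThOneSided}]
Consider a bimachine for Example~\ref{ExOneSided}. If $A\ne A'$ are maximal, some triple contains distinct states $p\in A$ and $q\in A'$. Lemma~\ref{LemSeparate}, applied to the suffixes $\tau_{p,q}^jb_{\{p,q\}}$, shows that $l(a_A)\ne l(a_{A'})$. Hence $|Q_L|\ge3^k$.

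We say that $r\in Q_R$ \emph{covers} $R$ if $r=r(v)$ and $R=R_v$ for some $v=wb_B$ with $w\in\Pi^*$. Every non-empty subset of $P$ is covered. If $r$ covers $R$, then $\delta_R(r,\pi^{-1})$ covers $R\pi$.

Suppose that $r$ covers $R=R_v$ and $R'=R_{v'}$, and that $p\in R\setminus R'$ and $q\in R'\setminus R$ lie in different triples. Let $A=\{p,q\}$. On the inputs $a_A\iota^jv$ and $a_A\iota^jv'$ the bimachine emits the same element $g_j$ while reading $a_A\iota^j$. The output on $v$ takes only finitely many values as $j$ varies, so some $g_j$ differs from $e$. Both total outputs are single arrows, so $g_j$ is an arrow $(\hat A,y,S)$, and both are extensions of it. The preimage of $S$ under $y$ therefore meets $A$ and is contained in $R\cap R'$. This is impossible.

Thus two sets covered by one state are comparable under inclusion or differ within a single triple. A family in which any two sets differ within a single triple has at most $8$ members, since this triple must always be the same. In particular, a state covers at most $8$ sets of each cardinality.

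Let $k$ be large. The $\Pi$-orbit of $R\subseteq P$ is determined by the numbers $k_0,\dots,k_3$ of triples that meet $R$ in $0,\dots,3$ elements. For a uniformly random $R$ their means are $k/8,3k/8,3k/8,k/8$, and their variances are at most $k/4$. By Chebyshev's inequality, for at least $3/4$ of all sets every $k_i$ is within $2\sqrt k$ of its mean. These sets form $O(k^{3/2})$ orbits. Hence at least half of all subsets of $P$ have this property and in addition an orbit of size $\Omega(8^kk^{-3/2})$. Call them \emph{typical}.

If each state covers at most $8$ typical sets, then $|Q_R|\ge8^k/16$. Otherwise some state covers typical sets $R\subset R'$ that differ in at least two triples. They differ in at most $|R'|-|R|=O(\sqrt k)$ triples. The stabilizer of $R$ permutes each of the four classes of triples arbitrarily, and each class has size $\Omega(k)$. So $R'$ has $\Omega(k^2)$ images under this stabilizer, and $\tuple{R,R'}$ has $\Omega(8^k\sqrt k)$ images under $\Pi$. For each image some state covers both components, and one state serves at most $64$ images. In both cases $|Q_R|=\Omega(8^k)$.\qed
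\end{proof}

\section{Arbitrary output monoids}\label{SecArbitrary}

Without the mge hypothesis no bound of the form $2^{O(n)}$ holds, even for cancellative monoids. In fact, for the table size the path-following construction is optimal up to a factor $n^{o(n)}$.

\begin{theorem}\label{ThArbitrary}
\begin{enumerate}
\item Every functional transducer with $n$ states, over any monoid, has an equivalent bimachine with $|Q_L|\le3\cdot n!$ and $|Q_R|\le2^n$.
\item There are functional transducers with $n$ states and outputs in finitely generated submonoids of free groups such that every equivalent bimachine has $|Q_L|\cdot|Q_R|\ge n^{(1-o(1))n}$.
\end{enumerate}
\end{theorem}

Part~1 is essentially known, cf.\ \cite{CIAA17}, and we recall the argument. Keep the right automaton of Step~2. Left states are lists of distinct states, starting with a list of $I$. On a letter $a$ the new list consists of the $a$-successors of the first entry, then the further $a$-successors of the second entry, and so on. If $q$ is the first entry of the old list that lies in $\pre(R,a)$, then the first entry of the new list that lies in $R$ is an $a$-successor of $q$. Let $\psi$ return the output of such a transition, and leave it undefined if there is no $q$. The bimachine then follows a successful path whenever one exists.

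\subsection{A class of transducers that forces the choice of a path}

\begin{example}\label{ExFree}
Let $N=n-2$, $P=\{1,\dots,N\}$ and $\Pi=\Sym(P)$. Take the states $P\cup\{s,f\}$ with $I=\{s\}$ and $F=\{s,f\}$. For all non-empty $A,B\subseteq P$ there are letters $a_A$ and $b_B$. The letter $a_A$ leads from $s$ to each state of $A$, and $b_B$ leads from each state of $B$ to $f$. Each $\pi\in\Pi$ is a letter that leads from $q\in P$ to $q\pi$.

Consider the free group generated by the letters and by symbols $x_q$, one for each state. A transition from $q$ to $q'$ with input $a$ has output $x_q^{-1}ax_{q'}$. The output monoid is the submonoid generated by these elements. Every successful path with input $w\ne\varepsilon$ has output $x_s^{-1}wx_f$, so the transducer is functional.
\end{example}

Fix an equivalent bimachine. For $w\in\Pi^*$ let $\theta(w)$ be the induced permutation.

\begin{lemma}\label{LemLoop}
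Let $u,v$ be words with $L_u=A$ and $R_v=B$, where $A,B\subseteq P$ and $A\cap B\ne\emptyset$. Let $w\in\Pi^+$ be such that $\theta(w)$ preserves $A$ and $B$, $l(uw)=l(u)$, and $r(wv)=r(v)$. Then $\theta(w)$ has a fixed point in $A\cap B$.
\end{lemma}
\begin{proof}
There are monoid elements $g,h,g'$ with $gh^jg'=x_s^{-1}uw^jv\,x_f$ for all $j$. Write each of $g,h,g'$ as a product of transition outputs. Input letters occur only with positive exponent and never cancel. Hence for every $j$ these transitions form a successful path with input $uw^jv$. In particular $h$ consists of $|w|$ transitions, and apart from a bounded part at each end, the path is periodic with period $|w|$. For large $j$ it thus visits the same state before and after some copy of $w$. This state lies in $A\cap B$ and is fixed by $\theta(w)$.\qed
\end{proof}

\subsection{The lower bound}

We show that a small bimachine has a loop that violates Lemma~\ref{LemLoop}. This takes two lemmas on permutation groups, which are proved in the Appendix. The \emph{support} of a permutation or a permutation group is the set of points that it moves. A \emph{diagonal $\Alt(p)$ of width $j\geq1$} is a copy of the alternating group $\Alt(p)$ that acts simultaneously, in the natural way, on $j$ disjoint copies of $\{1,\dots,p\}$ and fixes all other points.

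\begin{lemma}\label{LemDiagonal}
For every $\delta>0$ there is an integer $d$ such that the following holds for all large $N$. If $H\le\Sym(P)$ has order at least $N^{\delta N}$ and $5\le p\le\ln^3N$, then $H$ contains a diagonal $\Alt(p)$ of width at most $d$.
\end{lemma}

\begin{lemma}\label{LemThree}
Let $p\ge5$ be a prime, and let $D$ be a permutation group on $p^\nu$ points that has a transitive normal $p$-subgroup. Then the largest power of $3$ dividing $|D|$ is at most $p^{3\nu}$.
\end{lemma}

\begin{proof}[of Theorem~\ref{ThArbitrary}, Part 2]
Fix $\eta>0$ and let $N$ be large. Suppose that $|Q_L|=N^{\alpha N}$ and $|Q_R|=N^{\beta N}$ with $\alpha+\beta\le1-5\eta$. We derive a contradiction. Choose $A,B\subseteq P$ with $|A|=\lceil(\alpha+2\eta)N\rceil$ and $|B|=\lceil(\beta+2\eta)N\rceil$. Then $|A|+|B|\le N$.

\smallskip
\noindent\emph{1. A group of loops.} Identify two words of $\Pi^+$ if they act in the same way on $P$, on $Q_L$ and on $Q_R$. This gives a finite semigroup $W$, which $\theta$ maps onto $\Pi$. If $\omega$ is an idempotent in the minimal ideal of $W$, then $\omega W\omega$ is a group that is still mapped onto $\Pi$. Let $\Gamma$ be a minimal subgroup of it with $\theta(\Gamma)=\Pi$. From now on we restrict $\theta$ to $\Gamma$, and we let $U$ be its kernel. By minimality $U$ lies in every maximal subgroup of $\Gamma$, that is, in the Frattini subgroup. Hence $U$ is nilpotent.

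Let $w_\gamma\in\Pi^+$ represent $\gamma\in\Gamma$. Put $l=l(a_Aw_\omega)$ and $r=r(w_\omega b_B)$. The rules
$$l\gamma=l(a_Aw_\gamma),\qquad r\gamma=r(w_{\gamma^{-1}}b_B)$$
define right actions of $\Gamma$ on orbits $l\Gamma\subseteq Q_L$ and $r\Gamma\subseteq Q_R$. The state $l\gamma$ has the form $l(u)$ with $L_u=A\theta(\gamma)$, and $r\gamma$ has the form $r(v)$ with $R_v=B\theta(\gamma)$.

\smallskip
\noindent\emph{2. The choice of a prime.} We have $|lU|\cdot|rU|\le N^N$, and the interval $[5,\ln^3N]$ contains at least $\ln^2N$ primes. So for one of them, $p$, the largest power of $p$ dividing $|lU|\cdot|rU|$ is at most $\exp(N/\ln N)$. Write $U=U_p\times U'$, where $U_p$ is a $p$-group and $p\nmid|U'|$. Then $U'$ is normal in $\Gamma$. Call the $U'$-orbits \emph{cells}. Their sizes are prime to $p$. Since $U_p$ permutes the cells in $lU$ transitively, their number is a power $p^\nu\le\exp(N/\ln N)$.

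Let $C_l$ be the group of all $\gamma\in\Gamma$ that map each cell in $lU$ to itself. It is normal in the setwise stabilizer of $lU$. Define $C_r$ in the same way.

\smallskip
\noindent\emph{3. Alternating groups that fix all cells.} Let $d$ be given by Lemma~\ref{LemDiagonal} for $\delta=\eta/2$. We claim that $\theta(C_l)$ contains a diagonal $\Alt(p)$ of width exactly $d!$ with support in $A$.

Let $\Gamma_l$ be the stabilizer of $l$, and let $H$ consist of the elements of $\theta(\Gamma_l)$ with support in $A$. Since $\theta(\Gamma_l)$ has index at most $|Q_L|$ in $\Pi$, we have
$$|H|\ge|A|!/|Q_L|\ge N^{|A|}\exp(-N)\,N^{-\alpha N}\ge N^{\eta N}.$$
The pointwise stabilizer in $H$ of at most $\eta N/2$ points still has order at least $N^{\eta N/2}$. Repeated use of Lemma~\ref{LemDiagonal} thus yields $k=\lfloor\eta N/(2dp)\rfloor$ diagonal copies $E_1,\dots,E_k\le H$ of $\Alt(p)$, of width at most $d$ and with disjoint supports. Let $E=E_1\times\dots\times E_k$.

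The group $\theta^{-1}(E)\le\Gamma_lU$ preserves $lU$. Let $D$ be the group that it induces on the cells in $lU$. The image of $U$ is a transitive normal $p$-subgroup of $D$. The image $E'=\theta(C_l\cap\theta^{-1}(E))$ of the kernel of this action is normal in $E$. As $\Alt(p)$ is non-abelian and simple, $E'$ is the product of some of the $E_i$, say of all but $m$. Now $E/E'\cong\Alt(p)^m$ is a quotient of $D$, so Lemma~\ref{LemThree} gives
$$3^{m\lfloor p/3\rfloor}\le p^{3\nu}\le\exp(3N/\ln N).$$
Hence $m=O(N/(p\ln N))=o(k)$, and $k-m$ tends to infinity. Therefore $E'$ contains at least $d!$ factors $E_i$ of the same width $j\le d$. The diagonal of $d!/j$ of them proves the claim.

In the same way $\theta(C_r)$ contains a diagonal $\Alt(p)$ of width $d!$ with support in $B$.

\smallskip
\noindent\emph{4. A common loop.} The two diagonal groups have the same width, and $|A|+|B|\le N$. So some $\sigma\in\Pi$ conjugates the second to the first and maps the remaining points of $B$ outside $A$. Choose $\gamma_0$ with $\theta(\gamma_0)=\sigma$, and replace $r$ by $r\gamma_0$ and $B$ by $B\sigma$. This conjugates $C_r$ by $\gamma_0$. Now $\theta(C_l)$ and $\theta(C_r)$ contain the same diagonal group $E_0$, and its support is exactly $A\cap B$.

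The groups $C_l\cap\theta^{-1}(E_0)$ and $C_r\cap\theta^{-1}(E_0)$ are normal in $\theta^{-1}(E_0)$, and both are mapped onto $E_0$. Their commutator subgroup lies in $C_l\cap C_r$ and is mapped onto $[E_0,E_0]=E_0$. Hence $C_l\cap C_r$ contains an element $\gamma$ of $p$-power order such that $\theta(\gamma)\in E_0$ has order $p$. The permutation $\theta(\gamma)$ moves exactly the points of $A\cap B$.

The element $\gamma$ acts on the cells $lU'$ and $rU'$, whose sizes are prime to $p$. So it fixes a state in each of them. As $U'\le\ker\theta$, these states have the form $l(u)$ and $r(v)$ with $L_u=A$ and $R_v=B$. The word $w_\gamma$ contradicts Lemma~\ref{LemLoop}.\qed
\end{proof}

\section{Conclusion}\label{SecConclusion}

Equalizer accumulation needs only pairwise information about reachability, so one power set automaton can be replaced by an automaton of maximal cliques. For two-sided mge monoids this gives the exact worst-case number of states, $2^n+1$, which answers the question in \cite{Note}. The table size drops from $4^n$ to $\Theta(6^{n/2})$ for these monoids and to $\Theta(24^{n/3})$ for all mge monoids. For arbitrary monoids it is $n^{(1+o(1))n}$.

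Some finer questions remain open. For general mge monoids we locate the worst-case number of states only between $2^n+1$ and $2^n+3^{n/3}$, and for arbitrary monoids only between $n^{(1/2-o(1))n}$ and $O(n!)$. In Theorems~\ref{ThOneSided} and~\ref{ThArbitrary} the alphabet and the monoid depend on $n$. Finally, all our examples are partial functions, and total functions may admit smaller bounds.

\section*{Appendix}

The \emph{minimal degree} of a non-trivial permutation group is the least size of the support of a non-identity element. We use the following result of Kempe, Pyber and Shalev \cite[Theorem~A]{KPS}. If a permutation group on $N$ points has minimal degree $m$, then its order is at most $N^{10N/m}$ when $m\le\log_2N$, and at most $2^{10N}$ when $m\ge\log_2N$. We combine it with a sunflower-type argument and the classical construction of $3$-cycles as commutators.

\begin{proof}[of Lemma~\ref{LemDiagonal}]
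Let $d=\lceil20/\delta\rceil$ and $\lambda=dp$. Consider a colouring of $P$ with at most $N^{\delta/2}$ colours. The elements of $H$ that preserve the colour of every point form a subgroup of order at least $N^{\delta N/2}$. By the result just quoted, for large $N$ it contains a non-identity element that moves at most $d$ points. Call such elements \emph{small} for the colouring.

A non-empty set $Z\subseteq P$ is a \emph{core} if for every $V\subseteq P\setminus Z$ with $|V|\le\lambda$ there is a small element whose support contains $Z$ and avoids $V$. The support of a small element is a core, and every core has at most $d$ points. Refining the colouring creates no new cores.

Each point $x$ lies in at most $\lambda^{d-1}$ inclusion-minimal cores. To see this, fix for each non-empty $Z$ that is not a core a set $V(Z)$ witnessing this. Every core containing $Z$ meets $V(Z)$, since otherwise $V(Z)$ would be a witness against it too. So each minimal core containing $x$ is reached from $Z=\{x\}$ by adding a point of the current set $V(Z)$ until $Z$ is a core. This process has at most $d-1$ steps, with at most $\lambda$ choices in each.

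By greedy colouring, $\lambda^d$ colours therefore suffice to give distinct colours to the points of every minimal core. Start with the constant colouring and refine it $d$ times in this way, each time for the current minimal cores. At most $\lambda^{d^2}\le N^{\delta/2}$ colours are used, so cores exist at every stage. If no minimal core remains a core after a refinement, the least size of a core increases. This cannot happen $d$ times. Hence at some stage there is a core $Z$ whose points have distinct colours.

By the definition of a core we can successively choose small elements $g_1,\dots,g_{p-1}$ whose supports intersect pairwise in exactly $Z$. Each $g_i$ preserves colours and moves every point of $Z$, so $Zg_i\cap Z=\emptyset$. Thus the sets $\{z,zg_1,\dots,zg_{p-1}\}$ for $z\in Z$ are disjoint and have $p$ elements each.

Let $i\ne j$. On the support of $g_i$ the element $g_j$ agrees with the involution $t_j=\prod_{z\in Z}(z\;\;zg_j)$. Hence
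$$g_i^{-1}g_j^{-1}g_ig_j=(g_i^{-1}t_jg_i)\,t_j=\prod_{z\in Z}(zg_i\;\;zg_j)(z\;\;zg_j).$$
This element of $H$ acts as the same $3$-cycle on each of the triples $z,zg_i,zg_j$. The $3$-cycles through a fixed point generate $\Alt(p)$. So these commutators generate a diagonal $\Alt(p)$ of width $|Z|\le d$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{LemThree}]
Write $[m]_3$ for the largest power of $3$ dividing $m$. We use induction on $\nu$, the case $\nu=0$ being trivial. Let $Z$ consist of the elements $z$ with $z^p=1$ in the centre of the given $p$-subgroup. Then $Z$ is normal in $D$ and elementary abelian of order $p^j$ with $j\ge1$. Since it centralizes a transitive group, it acts regularly on each of its $p^{\nu-j}$ orbits. The group $\bar D$ induced by $D$ on the set of these orbits satisfies the induction hypothesis.

Conjugation on $Z$ and the action on the orbits give a homomorphism $D\to GL_j(p)\times\bar D$. An element of its kernel preserves each orbit and commutes there with the regular abelian group $Z$. So it acts on each orbit as an element of $Z$, and the kernel is a $p$-group. Thus $[\,|D|\,]_3\le[\,|GL_j(p)|\,]_3\cdot p^{3(\nu-j)}$. Finally $3$ divides $p^2-1$, so the lifting-the-exponent formula gives $[p^{2i}-1]_3=[p^2-1]_3\,[i]_3$. Therefore
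$$[\,|GL_j(p)|\,]_3=\prod_{i=1}^j[p^i-1]_3\le\prod_{i=1}^j[p^{2i}-1]_3\le p^{2j}\,[j!]_3\le p^{2j}3^j\le p^{3j}.$$
\qed
\end{proof}

\end{document}
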